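\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Geodesics of optimal intersection in the curve graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every genus $g$ and every number of punctures $p$, we determine the least intersection number of two curves at distance $k$ in the curve graph of $S_{g,p}$, up to a factor $C^k$ with $C$ universal. When $g/\log^2 g\ll p\ll g$, the formula depends on the parity of $k$. We also construct a bi-infinite geodesic, invariant under a pseudo-Anosov map, all of whose subsegments attain this minimum up to such a factor. This gives the sharp form of a theorem of Aougab and Taylor.
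\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S=S_{g,p}$ is an oriented surface of genus $g$ with $p$ punctures, and $\omega=3g+p-4$ is positive. A \emph{curve} is an isotopy class of simple closed curves that bound neither a disk nor a once-punctured disk. The \emph{curve graph} $\C(S)$ has a vertex for each curve and an edge for each pair of disjoint curves. We write $d$ for its metric and $i(\cdot,\cdot)$ for geometric intersection number. For $k\ge2$ we set
\[
i_{k,(g,p)}=\min\{i(\alpha,\beta): d(\alpha,\beta)=k\}.
\]

The surgery argument of Lickorish and Hempel \cite{Hempel} shows that $i_{k,(g,p)}$ grows exponentially in $k$. Aougab \cite{Aougab} proved that for each $\theta<1$ and all large $\omega$ one has $i_{k,(g,p)}\ge\omega^{\theta(k-2)}$; see also Bowditch \cite{Bowditch}. In the other direction, answering a question of Margalit, Aougab and Taylor \cite{AT} built a geodesic ray $v_0,v_1,\dots$ with
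\begin{equation}\label{eq:AT}
i(v_j,v_{j+k})\le C^{j+k}\omega^{k-2}+O(\omega^{k-4}).
\end{equation}
These results determine $i_{k,(g,p)}$ up to a factor $\omega^{o(1)}$ for fixed $k$. They leave its order of magnitude open, and the bound \eqref{eq:AT} deteriorates as the segment moves out along the ray.

We find the order of magnitude for all $g$ and $p$, and we show that one geodesic attains it at every position and every scale. Put
\[
L=\log(\omega+2),\qquad \lambda=\frac{\omega}{L}+p,\qquad \mu=\frac{\omega}{L}+\sqrt{p\,\omega},
\]
and define $F_2=1$ and
\[
F_k=\begin{cases}
\omega\,\mu^{k-3}&\text{if $k\ge3$ is odd,}\\
\omega\,\lambda\,\mu^{k-4}&\text{if $k\ge4$ is even.}
\end{cases}
\]

\begin{theorem}\label{main}
There is a universal constant $C$ with the following property. For all $g,p$ with $\omega>0$ there is a bi-infinite geodesic $(v_j)_{j\in\Z}$ in $\C(S_{g,p})$, invariant under a pseudo-Anosov mapping class, such that for all $j\in\Z$ and $k\ge2$,
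\[
C^{-k}F_k\ \le\ i_{k,(g,p)}\ \le\ i(v_j,v_{j+k})\ \le\ C^kF_k .
\]
\end{theorem}

For $k\ge3$, the values of $i_{k,(g,p)}$ up to a factor $C^k$ are therefore as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
 & k\text{ odd} & k\text{ even}\\ \hline
p\le \omega/L^2 & \omega^{k-2}/L^{k-3} & \omega^{k-2}/L^{k-3}\\
\omega/L^2\le p\le \omega/L & \omega\,(p\omega)^{(k-3)/2} & (\omega^2/L)\,(p\omega)^{(k-4)/2}\\
\omega/L\le p & \omega\,(p\omega)^{(k-3)/2} & (p\omega)^{(k-2)/2}
\end{array}
\]
In the last row, successive units of distance alternately cost a factor $p$ and a factor $\omega$. Even so, the segments of our geodesic are optimal whether they start at an even or at an odd vertex. We do not determine the best constant $C$.

Aougab conjectured in \cite{Aougab} that $i_{k,(g,p)}$ is bounded below by a polynomial of degree $k-2$ in $\omega$. Theorem \ref{main} shows that this fails in general, and says exactly when it holds.

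\begin{corollary}
Fix $k\ge4$. Along a sequence of surfaces with $\omega\to\infty$, the ratio $i_{k,(g,p)}/\omega^{k-2}$ is bounded away from zero if and only if $p/\omega$ is.
\end{corollary}

The lower bound is proved in Section \ref{lower}. For the upper bound we follow Aougab and Taylor in forcing distance by Dehn twists of bounded power. We twist, however, about multicurves that still fill when many of their components are discarded. Section \ref{warm} shows how these produce geodesics and settles the case $p\ge g$. Section \ref{multi} constructs the multicurves, and Section \ref{geod} estimates the intersection numbers.

\section{Preliminaries}

All implied constants are universal, and $C$ denotes a universal constant that may change from line to line. Two curves \emph{cross} if their intersection number is positive; otherwise they \emph{miss} each other. A \emph{multicurve} is a set of distinct, pairwise disjoint curves.

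We use the annular projections of Masur and Minsky \cite[Section 2.4]{MM}. Given a curve $c$, compactify the corresponding annular cover of $S$ using a hyperbolic metric. The vertices of $\C(c)$ are the arcs spanning this annulus, up to homotopy fixing endpoints. The distance between distinct vertices is one more than the number of their interior intersections. If $\alpha$ and $\beta$ are curves or multicurves crossing $c$, then $d_c(\alpha,\beta)$ is the diameter of the set of all spanning lifts of $\alpha$ and $\beta$. It satisfies the triangle inequality, and $d_c(\alpha,\beta)\le1$ when $\alpha$ misses $\beta$. In particular,
\begin{equation}\label{eq:miss}
\text{if $d_c(\alpha,\beta)>2$, then a curve missing $\alpha$ and $\beta$ also misses $c$.}
\end{equation}

The next two lemmas are standard; we include the arguments because we need uniform constants. The first is Behrstock's inequality, whose uniform version is due to Leininger; see \cite{Mangahas}.

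\begin{lemma}\label{behr}
If $w$ and $e$ cross $c$ and $d_c(w,e)>4$, then $w$ crosses $e$ and $d_e(w,c)\le4$.
\end{lemma}

\begin{proof}
Let $\tilde c\subset\mathbb H^2$ be a geodesic lift of $c$, with stabilizer $\langle\gamma\rangle$. By hypothesis there are lifts $\tilde w,\tilde e$ crossing $\tilde c$ such that $\tilde w$ crosses $\gamma^{-1}\tilde e$, $\tilde e$ and $\gamma\tilde e$. On each side of $\tilde c$, an endpoint of $\gamma\tilde e$ or $\gamma^{-1}\tilde e$ then lies between the endpoints of $\tilde e$ and $\tilde w$. So a second lift of $c$ crossing both $\tilde e$ and $\tilde w$ would cross its own $\gamma$-translate, which is impossible. Hence the vertices of $\C(e)$ given by $\tilde w$ and $\tilde c$ intersect only once.
\end{proof}

Let $\tau=\prod_{c\in\Lambda}T_c^{k_c}$ be a product of Dehn twists about the components of a multicurve $\Lambda$. Drawing $\tau\beta$ by surgery gives the \emph{twist inequality}
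\begin{equation}\label{eq:twist}
i(\alpha,\tau\beta)\le i(\alpha,\beta)+\sum_{c\in\Lambda}|k_c|\,i(\alpha,c)\,i(c,\beta).
\end{equation}

\begin{lemma}\label{twist}
If a multicurve $\beta$ crosses $c\in\Lambda$, then $d_c(\beta,\tau\beta)$ differs from $|k_c|$ by at most $5$.

Suppose that for each $c\in\Lambda$ we are given multicurves $\alpha_c,\beta_c$, all of whose components cross $c$. Then one can choose $k_c\in\{0,40\}$ so that $d_c(\alpha,\tau\beta)\ge10$ for all $c\in\Lambda$, $\alpha\in\alpha_c$ and $\beta\in\beta_c$.
\end{lemma}

\begin{proof}
Some spanning arc of the annular cover avoids all lifts of $\Lambda$ except the core. The lift of $\tau$ acts on this arc by $k_c$ full twists, and it preserves the cyclic order on both boundary circles. So it changes the winding number of every spanning arc by $k_c$, with error at most $2$. Distance in $\C(c)$ is within $2$ of the difference of winding numbers, and the first claim follows.

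For the second claim, take $k_c=0$ if $d_c(\alpha_c,\beta_c)\ge20$, and $k_c=40$ otherwise. In both cases $d_c(\alpha_c,\tau\beta_c)\ge15$.
\end{proof}

We also use the following two results.

\begin{lemma}[{Aougab--Taylor \cite[Section 3]{AT}}]\label{seed}
If $\omega>0$, then $\C(S)$ contains a geodesic $\alpha,u,u',\beta$ of length $3$ with $i(\alpha,\beta)=O(\omega)$, $i(\alpha,u')=O(1)$ and $i(u,\beta)=O(1)$.
\end{lemma}

\begin{theorem}[{Matou\v{s}ek--Sedgwick--Tancer--Wagner \cite[Theorem 1.2]{MSTW}}]\label{untangle}
Let $G_1,G_2$ be graphs with at most $n$ edges, each embedded in a compact connected surface $Y$ and meeting $\partial Y$ only in vertices. There is a homeomorphism $\varphi$ of $Y$, fixing $\partial Y$ pointwise, such that $G_1$ and $\varphi(G_2)$ have $O(n^4)$ crossings.
\end{theorem}

The theorem is stated in \cite{MSTW} for systems of arcs and closed curves, where arcs may share endpoints. The version above follows by making the interior vertices of each graph disjoint from the other graph and removing small disks around them.

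\section{Lower bounds}\label{lower}

Let $\alpha,\beta$ be a filling pair in minimal position, with $n=i(\alpha,\beta)$. Let $\bar S$ be $S$ with its punctures filled in. Then $\alpha\cup\beta$ cuts $\bar S$ into $n+2-2g$ disks, each containing at most one puncture. Hence
\begin{equation}\label{eq:euler}
n\ge 2g+p-2>\omega/2.
\end{equation}

We give two ways of moving from $\alpha$ towards $\beta$. The first refines Aougab's girth argument \cite{Aougab}.

\begin{lemma}\label{one}
There is a curve $\gamma$ with $d(\alpha,\gamma)\le1$ and $i(\gamma,\beta)=O(n/\lambda)$.
\end{lemma}

\begin{proof}
Let $G$ be the graph with a vertex in each complementary disk, placed at the puncture if there is one, and an edge dual to each arc of $\beta\setminus\alpha$. It is a spine of $\bar S\setminus\alpha$. It has $n$ edges, $n-(2g-2)$ vertices, and at most two components.

A graph with $n$ edges and $n-r$ vertices, where $r\ge2$, has an embedded cycle of length $O(n\log r/r)$ \cite{BS}. So if $g\ge2$, then $G$ has an embedded cycle of length $O(n\log g/g)$. Push it off the punctures. The result is essential in $S$: a disk with at most one puncture cannot contain $\alpha$, and the cycle is not null-homotopic in $\bar S\setminus\alpha$.

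If $p\ge4$, some component of $G$ contains at least $p/2$ punctures. Walking around a spanning tree, we find two of them joined by an embedded path with at most $4n/p$ edges. The boundary of a neighborhood of this path is a curve that misses $\alpha$ and meets $\beta$ at most $8n/p$ times.

Since $\lambda=O(\max\{p,\,g/\log(g+2)\})$, one of these two curves works unless $\lambda$ is bounded. In that case take $\gamma=\alpha$.
\end{proof}

The second move has length two, and it accounts for the dependence on parity. It uses the flat metric of a filling pair, as in \cite{Bowditch}, and an area count near the punctures of a kind familiar in systolic geometry; compare \cite{JS}.

\begin{lemma}\label{two}
If $p\ge1$, there is a curve $\gamma$ with $d(\alpha,\gamma)\le2$ and $i(\gamma,\beta)\le 50n/(p\omega)$.
\end{lemma}

\begin{proof}
Fix $t>0$. Realize the square complex dual to $\alpha\cup\beta$ by Euclidean rectangles, so that $\alpha$ is the core of a cylinder of height $1$ and $\beta$ is the core of a cylinder of height $t$. The area is $nt$. The punctures are vertices of cone angle at least $\pi$, and all other vertices have cone angle at least $2\pi$. A curve of length $\ell$ has intersection number at most $\ell$ with $\alpha$ and at most $\ell/t$ with $\beta$.

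Put $r=\sqrt{nt/p}$. We claim that some curve has length at most $5r$. All but countably many straight rays leaving a puncture never meet a vertex again. Such rays meet themselves and each other only transversely. Their initial segments of length $r$ sweep out area at least $p\pi r^2/2>nt$, counted with multiplicity. So one of the following occurs.

\emph{A segment crosses itself.} It then contains an embedded loop with one corner. By Gauss--Bonnet, a disk bounded by this loop has total curvature greater than $\pi$, and so contains at least two punctures. The loop is therefore essential.

\emph{Two segments from different punctures meet.} The punctures are then joined by an embedded arc of length at most $2r$. Take the boundary of a thin neighborhood of this arc.

\emph{Two embedded segments from the same puncture $x$ meet.} They contain an embedded loop with two corners, one of them at $x$. Any disk it bounds has positive total curvature, and so has a puncture in its interior. Push the loop off $x$. If exactly one side is a disk, leave $x$ on that side. If both sides are disks, then $p\ge5$, and we leave $x$ on a side with the fewest punctures. The result is essential.

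This proves the claim. Choose $t$ so that $5r=\omega/2$, and let $\gamma$ be the curve found. By \eqref{eq:euler}, $\gamma$ and $\alpha$ do not fill, so $d(\alpha,\gamma)\le2$. Also $i(\gamma,\beta)\le 5r/t=50n/(p\omega)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Let $m_k\le i_{k,(g,p)}$ be the least intersection number of two curves at distance at least $k$. Then $m_2\ge1$ and $m_3\ge\omega/2$. The two lemmas give
\[
m_k\ge C^{-1}\lambda\, m_{k-1}\quad(k\ge4),\qquad m_k\ge C^{-1}p\omega\, m_{k-2}\quad(k\ge5).
\]
Since $\mu^2\le2(\lambda^2+p\omega)$, we get $m_k\ge C^{-1}\mu^2m_{k-2}$ for $k\ge5$. Induction from $k=3$ and $k=4$ gives $m_k\ge C^{-k}F_k$.
\end{proof}

\section{Warm-up}\label{warm}

Let $I$ be a finite set of \emph{colors}, partitioned into nonempty \emph{classes}. A subset of $I$ is a \emph{weak majority} if it contains more than half of some class. It is a \emph{strong majority} if it contains more than half of every class. A weak majority and a strong majority always intersect.

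Let $M,M'$ be multicurves, each indexed by $I$. The ordered pair $(M,M')$ is \emph{robust} if
\begin{itemize}
\item every component of $M$ crosses every component of $M'$, and
\item every curve crosses a strong majority of $M$ or a weak majority of $M'$.
\end{itemize}
When there is only one color, a robust pair is just a filling pair.

\begin{lemma}\label{criterion}
Suppose that multicurves $M_j$ and curves $v_j$, for $j\in\Z$, satisfy the following.
\begin{enumerate}
\item Each pair $(M_j,M_{j+1})$ is robust.
\item $d_c(c^-,c^+)\ge10$ whenever $c\in M_j$ and $c^{\pm}\in M_{j\pm1}$.
\item $v_j$ misses $M_j$ and $v_{j+1}$.
\end{enumerate}
Then $(v_j)$ is a geodesic.
\end{lemma}

\begin{proof}
Say that $w$ \emph{lags} at $c\in M_j$ if $w$ crosses $c$ and $d_c(w,e)>4$ for all $e\in M_{j+1}$. Say that $w$ is \emph{behind} $M_j$ if it lags at a weak majority of $M_j$.

Since $v_j$ misses $M_j$, it crosses a weak majority of $M_{j+1}$. By (2) it lags at each component of $M_{j+1}$ that it crosses. So $v_j$ is behind $M_{j+1}$.

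We claim that if $w$ is behind $M_j$ and $w'$ misses $w$, then $w'$ is behind $M_{j+1}$. Pick $c\in M_j$ at which $w$ lags. By Lemma \ref{behr}, $w$ crosses each $e\in M_{j+1}$, and $d_e(w,c)\le4$. If $w'$ also crosses $e$, then (2) gives $d_e(w',e^+)\ge10-4-1>4$ for all $e^+\in M_{j+2}$. So $w'$ lags at every component of $M_{j+1}$ that it crosses.

Suppose these components do not form a weak majority. Then $w'$ misses some $e\in M_{j+1}$, and it crosses a strong majority of $M_j$. In particular it crosses some $c'\in M_j$ at which $w$ lags. But $d_{c'}(w,e)>4$ and $w'$ misses both $w$ and $e$, contradicting \eqref{eq:miss}. This proves the claim.

By induction, every curve within distance $k-1$ of $v_j$ is behind $M_{j+k}$, and so differs from $v_{j+k}$. Thus $d(v_j,v_{j+k})=k$.
\end{proof}

A single color already suffices when there are many punctures. The construction alternates twists about a filling pair, as in \cite{AT2}.

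\begin{proposition}\label{easy}
Whenever $\omega>0$, there is a bi-infinite geodesic $(v_j)$, invariant under a pseudo-Anosov map, with $i(v_j,v_{j+k})\le C^k\omega^{k-2}$ for all $j$ and all $k\ge2$.
\end{proposition}

\begin{proof}
With the notation of Lemma \ref{seed}, put $(c_j,u_j)=(\alpha,u)$ for $j$ even and $(c_j,u_j)=(\beta,u')$ for $j$ odd. Define $\phi_j$ for $j\in\Z$ by $\phi_0=1$ and $\phi_{j+1}=\phi_jT_{c_j}^{40}$. Set $M_j=\phi_j(c_j)$ and $v_j=\phi_j(u_j)$.

We also have $M_j=\phi_{j+1}(c_j)$ and $v_j=\phi_{j+1}(u_j)$. This gives (1) and (3) of Lemma \ref{criterion}. Since $c_{j-1}=c_{j+1}$, Lemma \ref{twist} gives (2). So $(v_j)$ is a geodesic. The map $\phi_2$ translates along it, so it is neither periodic nor reducible, and is therefore pseudo-Anosov.

Finally,
\[
i(v_j,v_{j+k})=i\big(u_j,\,T_{c_{j+1}}^{40}\cdots T_{c_{j+k-1}}^{40}u_{j+k}\big).
\]
Expanding by \eqref{eq:twist} gives one term for each subset of the $k-1$ twists. The empty subset contributes $0$, and a subset of size $r\ge1$ contributes at most $C^r\omega^{r-1}$.
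\end{proof}

If $p\ge g$, or if $\omega$ is bounded, then $\lambda$ and $\mu$ are comparable to $\omega$. In these cases Proposition \ref{easy} completes the proof of Theorem \ref{main}.

\section{Robust multicurves with few intersections}\label{multi}

From now on $p<g$, and $\omega$ is larger than a universal constant. Put $m=\lfloor\epsilon\log\omega\rfloor\ge1$. Call a quantity \emph{small} if it is at most $2^{O(m)}$, with implied constant independent of $\epsilon$. Any fixed polynomial in small quantities is small. Only finitely many such estimates occur below, so we may fix a universal $\epsilon>0$ for which every quantity that we call small is at most $Q=\omega^{1/10}$.

Set
\[
a=\min\Big\{m,\Big\lfloor\frac{\omega}{p+1}\Big\rfloor\Big\},\qquad
b=\min\Big\{m,\Big\lfloor\frac{\omega}{a(p+1)}\Big\rfloor\Big\}.
\]
Then $1\le b\le a\le m$, and
\begin{equation}\label{eq:ab}
p\le\frac{\omega}{ab},\qquad \frac{\omega}{a}=O(\lambda),\qquad \frac{\omega^2}{ab}=O(\mu^2).
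\end{equation}
For the last estimate, note that either $a=b=m$ or $ab\ge\omega/(2p+2)$.

We use three classes of colors:
\[
I=A\sqcup B\sqcup\{*\},\qquad A=\Z/a,\quad B=\Z/b,\quad \{*\}=\Z/1.
\]
Roughly speaking, $A$ takes care of the genus, $B$ of the punctures, and $*$ of the vertices of the geodesic. The aim of this section is the following.

\begin{proposition}\label{construction}
There are a multicurve $M=\{c_s\}_{s\in I}$, a curve $u$, and an orientation-preserving homeomorphism $h$ of $S$ with the following properties.
\begin{enumerate}
\item The pair $(M,hM)$ is robust.
\item The curve $u$ misses $M$, $hu$, $h^2u$, and $hc_t$ for all $t\ne*$. Moreover $i(u,hc_*)\le1$, and $i(c_s,hu)\le1$ for all $s$.
\item If $s$ lies in a class of size $q$, then
\[
i(c_s,hc_t)=\begin{cases}O(\omega/(aq))&\text{if }t\in A,\\ O(\omega/(ab))&\text{if }t\notin A.\end{cases}
\]
\item If $j\ge1$ and $\alpha,\beta\in M\cup\{u\}$, then $i(\alpha,h^j\beta)\le\omega Q^j$. If moreover $\alpha$ or $\beta$ is $u$, then $i(\alpha,h^j\beta)\le Q^j$.
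\end{enumerate}
\end{proposition}

We build $S$ as a ring of \emph{blocks}. Each block consists of \emph{pieces}, which carry most of the topology and are filled efficiently, attached to a \emph{hub}. The hub is so much smaller than the pieces that it can be filled wastefully.

\subsection{A colored cover}
Fix a closed hyperbolic surface $\Sigma$ of genus $2$ and a filling pair of nonseparating simple closed geodesics $\xi,\eta$. Fix also a simple closed geodesic $\delta$ having nonzero algebraic intersection number with both. In a cover of $\Sigma$, the components of the preimage of $\xi$ are called \emph{horizontal walls}, and those of the preimage of $\eta$ are called \emph{vertical walls}.

\begin{lemma}\label{cover}
There are a universal constant $R$ and a cover $X\to\Sigma$ of small degree $D$ with the following property. For each $q\le m$, every wall can be given a list of $R$ elements of $\Z/q$, its \emph{$q$-list}. These lists can be chosen so that every closed geodesic not contained in a wall crosses a set of walls, all horizontal or all vertical, whose $q$-lists together contain more than half of $\Z/q$ for every $q\le m$.
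\end{lemma}

\begin{proof}
We use congruence covers, in the spirit of Buser and Sarnak \cite{BuSa}. The group $\pi_1\Sigma$ is isomorphic to a subgroup of the right-angled hexagon reflection group, so it embeds in $GL_6(\Z)$ by the Tits representation. For $r\ge1$, an element of translation length at most $r$ is conjugate to a word of length $O(r)$, whose matrix has entries of size $2^{O(r)}$. Reduction modulo a suitable integer of size $2^{O(r)}$ thus gives a normal subgroup $\Gamma$ of index $2^{O(r)}$ whose nontrivial elements all have translation length greater than $r$. Let $X=\mathbb H^2/\Gamma$, where $r=O(m)$ is chosen below.

The walls cut $\mathbb H^2$ into tiles of bounded diameter. So there is $\ell=O(m)$ such that every geodesic other than a wall has a segment of length at most $\ell$, with endpoints inside tiles, that crosses $m$ horizontal walls or $m$ vertical walls.

We claim that these $m$ walls have distinct images in $X$. Suppose that $\gamma\in\Gamma$ carries one of them to another, and let $\zeta\in\pi_1\Sigma$ generate the stabilizer of the first. The element $(\gamma\zeta\gamma^{-1})\zeta^{-1}$ lies in $\Gamma$ by normality. It is a product of two translations of bounded length whose axes are distinct and at most $\ell$ apart. So it is nontrivial and moves some point by at most $2\ell+O(1)$. Taking $r$ larger than this proves the claim.

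The walls crossed by a segment are determined by the tiles containing its endpoints. Modulo $\Gamma$ there are $O(D)$ choices for the first tile, and then $2^{O(m)}$ for the second. We obtain a family $\mathcal W$ of $2^{O(m)}$ sets, each consisting of $m$ horizontal or $m$ vertical walls of $X$. Every closed geodesic as in the statement crosses all the walls of some member of $\mathcal W$.

Now fix $q\le m$, and choose all entries of all $q$-lists independently and uniformly. The $Rm$ entries belonging to a given member of $\mathcal W$ take at most $q/2$ values with probability at most $2^q2^{-Rm}$. For a large universal $R$ we have $|\mathcal W|\,2^{m-Rm}<1$, so some choice works for all members.
\end{proof}

\subsection{The pieces}
Each piece carries two systems of disjoint essential colored arcs, its \emph{horizontal} and its \emph{vertical strands}. Let $n\ge1$ be a parameter. A block $W$ with $p_W$ punctures contains the following pieces.

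\smallskip
\emph{Genus pieces.} Cut $\Sigma$ along $\delta$ and glue $n$ copies in a row. Pull back the cover $X\to\Sigma$ to this surface, and call the result $X[n]$. It may be disconnected, and its Euler characteristic is $-2nD$. By the choice of $\delta$, the preimages of $\xi$ and $\eta$ have no closed components. They consist of geodesic arcs, with $O(nD)$ crossings in total. The number of these arcs and the number of boundary circles are $O(D)$, and neither depends on $n$.

Each arc lies over a wall of $X$. Replace each horizontal arc by $3R$ parallel strands, $R$ for each class, colored by the $a$-list, the $b$-list and the $1$-list of its wall. Replace each vertical arc by $R$ parallel strands, with colors in $A$ given by the $a$-list of its wall. Take $a^2b$ copies of the result, indexed by $\Z/ab\times\Z/a$. In each copy, add the first index to all horizontal colors, within their classes, and add the second index to all vertical colors.

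\smallskip
\emph{The puncture piece.} On a hyperbolic once-punctured torus take three simple closed geodesics meeting pairwise once. Cut along the third and glue $p_W$ copies in a row. This gives an annulus with $p_W$ punctures and two spanning arcs that cross $p_W$ times. If $p_W=0$, take a plain annulus with two disjoint spanning arcs. Replace the first arc by horizontal strands, one for each color in $I$. Replace the second by vertical strands, one for each color in $B$.

\smallskip
\emph{Three annuli.} Their cores are called $u,u',u''$, and their strands are spanning arcs. The first annulus has a single strand, which is vertical and has color $*$. The second has one horizontal strand of each color. The third is an oriented copy of the second, with its strands declared vertical.

\smallskip
The pieces have the following property.
\begin{itemize}
\item[$(\dagger)$] Let $w$ be a simple closed curve in a piece that bounds no disk or once-punctured disk, but may be boundary parallel. Consider the strands off which $w$ cannot be isotoped. Either the colors of the horizontal ones form a strong majority, or the colors of the vertical ones form a weak majority.
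\end{itemize}
This is clear in the unpunctured annuli. In the other pieces, make $w$ geodesic; it cannot be isotoped off a geodesic arc that it meets transversely. In a genus piece, $w$ projects to a closed geodesic of $X$. This is not contained in a wall, because walls lift to arcs, so Lemma \ref{cover} applies. In the puncture piece, $w$ meets one of the two arcs, because their images fill the punctured torus.

\subsection{The hubs}
Let $\nu$ be $|I|$ plus the total number of strands in a block. The hub is a connected surface $Z$ of genus $\nu$ or $\nu+1$. It is glued to all the boundary circles of all the pieces, and it has two further boundary circles $\partial_-$ and $\partial_+$. These form the boundary of the block $W$. Mark each of $\partial_\pm$ with one point of each color, in opposite cyclic orders. The number $|\chi(Z)|$ is small, with a bound independent of $n$ and $p_W$.

For each color, join the horizontal strands of that color in series by arcs of $Z$. This forms a single arc between the marked points of that color on $\partial_-$ and $\partial_+$. At most $\nu$ joining arcs are needed. Running each one over a handle of its own makes them disjoint, with connected complement in $Z$. Do the same, independently, for the vertical strands. We traverse all strands of the annulus around $u'$ in the same direction, and those around $u''$ in the corresponding direction.

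By Lemma \ref{seed}, $Z$ contains a filling pair $x_0,y_0$ with $O(|\chi(Z)|)$ crossings. Apply Theorem \ref{untangle} to move first the horizontal and then the vertical joining arcs. After this, the total number of crossings among $x_0$, $y_0$ and the joining arcs is small.

Now glue $N$ blocks in a ring, matching the marked points. The horizontal arcs close up to $M=\{c_s\}_{s\in I}$, and the vertical arcs close up to $M^\circ=\{c_s^\circ\}_{s\in I}$. Each component has a dual curve that meets it once and misses the rest of its system. So $M$ and $M^\circ$ are multicurves. All their arcs in hubs and pieces are essential, so they form no bigons with the boundaries of the hubs. In particular, no component can be isotoped off any hub.

We next modify $M^\circ$ inside the hubs. In each hub consider the curves $T_{x_0}^{40l}(y_0)$ for $0\le l\le2|I|+1$. By Lemma \ref{twist} and \eqref{eq:miss}, a curve missing two of them misses $x_0$, and hence also $y_0$. So any two of them fill the hub, and each component of $M$ or $M^\circ$ misses at most one of them. We can therefore choose two of them, $x$ and $y$, that cross every component of $M$ and of $M^\circ$.

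Lemma \ref{twist} provides a product $\sigma_x$ of twists about the curves $x$, one curve from each hub, and a product $\sigma_y$ of twists about the curves $y$, such that
\[
d_x(c,\sigma_xy)\ge10,\qquad d_y(x,\sigma_yc^\circ)\ge10
\]
in every hub, for all $c\in M$ and $c^\circ\in M^\circ$. Put $c_s'=\sigma_x\sigma_y c_s^\circ$, $M'=\{c_s'\}$ and $y'=\sigma_xy$. Outside the hubs, $M'$ still consists of the vertical strands.

\begin{lemma}\label{robust}
The pair $(M,M')$ is robust.
\end{lemma}

\begin{proof}
Let $c\in M$ and $c'\in M'$. In each hub we have $d_x(c,y')\ge10$ and $d_{y'}(x,c')\ge10$. By Lemma \ref{behr}, $c$ crosses $y'$ with $d_{y'}(c,x)\le4$, and $c'$ crosses $x$ with $d_x(c',y')\le4$. Hence
\[
d_x(c,c')\ge6,\qquad d_{y'}(c,c')\ge6.
\]
In particular $c$ crosses $c'$.

Let $w$ be a curve. If it crosses all of $M$ or all of $M'$, we are done. Otherwise, by \eqref{eq:miss}, it misses $x$ and $y'$ in every hub. These two curves fill their hub, so $w$ can be isotoped off the interiors of all the hubs. It is not parallel to the boundary of a block, since such a curve crosses all of $M$. So $w$ lies in a piece $Y$.

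By $(\dagger)$, it remains to show that $w$ crosses a component $c$ of $M$ or $M'$ whenever it cannot be isotoped in $Y$ off some strand of $c$. Minimize $|w\cap c|$ by an isotopy of $w$ in the interior of $Y$. A bigon between $w$ and $c$ then cannot lie in $Y$. But if it met $\partial Y$, it would contain a bigon between $c$ and $\partial Y$, and there are none. So $w$ and $c$ are in minimal position, and they cross.
\end{proof}

\subsection{The choice of parameters}
The twists used in a hub are bounded in number and have small exponents. Drawing them by surgery, we see that $M$ and $M'$ have at most $H$ common points in each hub. Here $H$ is a small integer, independent of $n$, $N$ and the numbers $p_W$. We now set $n=H$.

Let $g_0$ be the genus of a block whose hub has genus $\nu$. It is small and does not depend on $p_W$. Write $g-1=Ng_0+r$ with $0\le r<g_0$. Since $g_0\le\omega^{1/10}$ and $g>\omega/4$, we have $r\le N$. Give $r$ of the hubs genus $\nu+1$ and the others genus $\nu$, and distribute the $p$ punctures as evenly as possible among the blocks. The ring is then $S_{g,p}$. As $p\le g-1\le N(g_0+1)$, each $p_W\le g_0+1$ is small. Comparing Euler characteristics gives
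\begin{equation}\label{eq:size}
2NnD\,a^2b\le 2g-2\le\omega .
\end{equation}

We can now count the points of $c_s\cap c_t'$, where $s$ lies in a class of size $q$.
\begin{itemize}
\item The hubs contribute at most $NH=Nn\le\omega/(a^2b)$.
\item The puncture pieces contribute only if $t\in B$. They then contribute $p\le\omega/(ab)$ points.
\item The genus pieces contribute only if $t\in A$. Consider a crossing in $X[n]$ between a horizontal strand from the class of $s$ and a vertical strand. It has colors $(s,t)$ in exactly a fraction $1/(aq)$ of the $a^2b$ copies. By \eqref{eq:size}, the total is $O(\omega/(aq))$.
\item The three annuli contribute nothing.
\end{itemize}
So $i(c_s,c_t')$ satisfies the bounds in Proposition \ref{construction}(3).

\subsection{The homeomorphism}
\begin{proof}[Proof of Proposition \ref{construction}]
We define $h$ on each block $W$, treating its punctures as additional boundary circles. Consider the graphs
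\[
G=(M\cap W)\cup u\cup u',\qquad G'=(M'\cap W)\cup u'\cup u''.
\]
Each consists of one arc of every color and two closed curves, and arcs of the same color have the same endpoints. In both graphs the first closed curve is disjoint from everything else. In both, the second crosses each arc once, with the same cyclic order and directions. So there is an orientation-preserving homeomorphism between regular neighborhoods of $G\cup\partial W$ and $G'\cup\partial W$ that fixes $\partial W$, preserves colors, and sends $u,u'$ to $u',u''$.

Both neighborhoods have connected complement. Indeed, the complement in the hub is connected, and every complementary region in a piece reaches the hub. By the classification of surfaces, the homeomorphism extends to a homeomorphism $h_0$ of $W$.

The number of crossings of $M$ and $M'$ in $W$ is small, and so is $|\chi(W)|$. Hence $G\cup G'$ lies in the $1$-skeleton of a simplicial triangulation $\Delta$ of $W$ with a small number of edges. Cut $W$ along $G'$, and apply Theorem \ref{untangle} to the interior edges of $\Delta$ and of $h_0\Delta$ in the cut surface. This gives a homeomorphism $\varphi$ of $W$ that fixes $G'\cup\partial W$ pointwise. Set $h=\varphi h_0$.

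These maps fit together to a homeomorphism $h$ of $S$ with $hc_s=c_s'$. Let $u$ be the curve of that name in one chosen block, so that $hu=u'$ and $h^2u=u''$. Then (2) holds by the choice of strands in the three annuli, and we have already proved (1) and (3).

It remains to prove (4). By the choice of $\varphi$, the image under $h$ of an edge of $\Delta$ is a concatenation of a small number of arcs, each lying in a closed triangle. So there is a small number $Q_0$, which we take to be at least the number of edges of $\Delta$, with the following property. If an edge path of length $\ell$ is closed or has its endpoints on $\partial W$, then its image under $h$ is homotopic, fixing endpoints, to an edge path of length at most $Q_0\ell$.

Thus in each block, $\alpha$ and $h^j\beta$ are represented by edge paths of lengths at most $Q_0$ and $Q_0^{j+1}$. Two edge paths can be perturbed to run parallel along edges, and to meet at most once for each pair of visits to a common vertex. So each block contributes at most
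\[
(Q_0+1)(Q_0^{j+1}+1)\le(4Q_0^3)^j\le Q^j
\]
to $i(\alpha,h^j\beta)$. There are $N\le\omega$ blocks, and $u$ and $h^ju$ lie in just one of them. This gives (4).
\end{proof}

\section{Optimal intersection geodesics}\label{geod}

Let $M$, $u$ and $h$ be as in Proposition \ref{construction}. Every component of $h^{\pm1}M$ crosses every component of $M$. By Lemma \ref{twist} there is $\tau=\prod_{c\in M}T_c^{k_c}$, with $k_c\in\{0,40\}$, such that
\[
d_c(\alpha,\tau\beta)\ge10\qquad\text{for all }c\in M,\ \alpha\in h^{-1}M,\ \beta\in hM.
\]
Define $f=h\tau$ and $v_j=f^j(u)$.

\begin{lemma}
The sequence $(v_j)$ is a geodesic, and $f$ is pseudo-Anosov.
\end{lemma}

\begin{proof}
Apply Lemma \ref{criterion} with $M_j=f^jM$. By invariance it suffices to check the hypotheses at $j=0$. We have $M_1=hM$ and $v_1=hu$, which gives (1) and (3). Since $M_{-1}=\tau^{-1}h^{-1}M$ and $\tau$ fixes each component of $M$, the choice of $\tau$ gives (2). As $f$ translates along a bi-infinite geodesic, it is pseudo-Anosov.
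\end{proof}

The next estimate completes the proof of Theorem \ref{main}.

\begin{theorem}
For all $j\in\Z$ and $k\ge2$, we have $i(v_j,v_{j+k})\le C^kF_k$.
\end{theorem}

\begin{proof}
We may assume $j=0$. For $l\ge1$ define a row vector, a matrix and a column vector, indexed by $I$:
\[
\mathbf x_l=\big(i(u,h^lc_t)\big)_t,\qquad
E_l=\big(i(c_s,h^lc_t)\big)_{s,t},\qquad
\mathbf y_l=\big(i(c_s,h^lu)\big)_s .
\]
We have $v_k=(h\tau)^{k-1}hu$. Applying \eqref{eq:twist} to each factor $\tau$ in turn gives
\begin{equation}\label{eq:expand}
i(v_0,v_k)\le i(u,h^ku)+\sum_{r\ge1}\ \sum_{l_0+\dots+l_r=k}40^r\,\mathbf x_{l_0}E_{l_1}\cdots E_{l_{r-1}}\mathbf y_{l_r},
\end{equation}
where all $l_i\ge1$. For $k=2$ this is at most $40$, by Proposition \ref{construction}(2). Let $k\ge3$. There are $2^{k-1}$ terms, so it suffices to bound each one by $C^kF_k$.

\smallskip
\emph{The term with all $l_i=1$.} Write $E=E_1$, and for a row vector $z$ put $\|z\|=\|z\|_1+b|z_*|$. We read off the following from Proposition \ref{construction}(3). The entries of $E$ are $O(\omega/a)$ in row $*$ and $O(\omega/(ab))$ elsewhere. The columns indexed by $A$ have total sum $O(\omega)$, and each of the other $b+1$ columns has sum $O(\omega/b)$. Therefore
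\begin{equation}\label{eq:norms}
\|zE\|_\infty\le C\frac{\omega}{ab}\|z\|,\qquad \|zE\|\le C\omega\|z\|_\infty .
\end{equation}
By \eqref{eq:ab}, it follows that $\|zE^2\|\le C\mu^2\|z\|$.

The vector $\mathbf x_1$ is supported on $*$, where its entry is at most $1$. So $\|\mathbf x_1E\|_\infty=O(\omega/a)$. Since $|I|+b\le4a$, this and \eqref{eq:norms} give
\[
\|\mathbf x_1E\|=O(\omega)=O(F_3),\qquad \|\mathbf x_1E^2\|=O(\omega^2/a)=O(F_4).
\]
As $F_{k+2}=\mu^2F_k$ for $k\ge3$, induction yields $\|\mathbf x_1E^{k-2}\|\le C^kF_k$. The entries of $\mathbf y_1$ are at most $1$, so $\mathbf x_1E^{k-2}\mathbf y_1\le C^kF_k$.

\smallskip
\emph{The remaining terms.} Use the norm $|z|=\max\{\|z\|,\sqrt{ab}\,\|z\|_\infty\}$, which satisfies $\|z\|_1\le|z|\le2m\|z\|_1$. By \eqref{eq:norms} and \eqref{eq:ab},
\[
|\mathbf x_1|\le2m,\qquad |zE|\le C\mu|z|,\qquad z\mathbf y_1\le|z|.
\]
Now let $l\ge2$. Recall that $|I|\le3m$, $Q=\omega^{1/10}$ and $\mu\ge\omega/L$, and that $\omega$ is large. Proposition \ref{construction}(4) gives
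\begin{gather*}
|\mathbf x_l|\le6m^2Q^l\le\frac{\mu^{l-1}}{m},\qquad
z\mathbf y_l\le Q^l|z|\le\frac{\mu^{l-1}}{m}|z|,\\
|zE_l|\le6m^2\omega Q^l|z|\le\frac{\mu^l}{m}|z|.
\end{gather*}
In a term of \eqref{eq:expand} with some $l_i\ge2$, a factor $1/m$ absorbs the factor $m$ that may come from $\mathbf x_1$. Such a term is therefore at most $C^k\mu^{k-2}$. Likewise $i(u,h^ku)\le Q^k\le\mu^{k-2}$. Finally, $\mu=O(\omega)$ and $\mu^2\le2\omega\lambda$, so $\mu^{k-2}=O(F_k)$ for both parities of $k$.
\end{proof}

\end{document}
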